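\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Orbit spaces of proper actions on locally compact paracompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
We determine the locally compact groups all of whose proper actions on locally compact paracompact spaces have a paracompact orbit space: they are exactly the $\sigma$-compact groups. Any other group acts freely and properly on such a space with the first uncountable ordinal as orbit space. If the group is metrizable then so is the space, and it has no invariant metric. This answers the invariant metric question for locally compact spaces, recorded as open by Abels, Manoussos and Noskov. For each group we also classify the totally disconnected, locally metrizable spaces that occur as orbit spaces. Finally we determine the ordinals that occur, and we give an example whose orbit space is connected and not paracompact.

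\tableofcontents

\section{Introduction}

In 1961 Palais extended a large part of the theory of compact transformation groups to proper actions \cite{Pal}. Among other things, he proved that a proper action of a Lie group on a separable metrizable space preserves a compatible metric. Koszul then studied proper actions of an arbitrary locally compact group $G$ on a locally compact space $X$. He showed that if $X$ is metrizable and the orbit space $X/G$ is paracompact, then $X$ has an invariant compatible metric (\cite{Kos}, see also \cite{Kap}). Conversely, an invariant metric makes $X/G$ metrizable. The existence of invariant metrics therefore depends on the following question.

\medskip
\noindent{\bf Question.} {\it Let a locally compact group $G$ act properly on a locally compact paracompact space $X$. Is $X/G$ paracompact? If $X$ is metrizable, does it have a $G$-invariant compatible metric?}
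\medskip

Abels, Manoussos and Noskov record the second part as open in \cite{AMN}, where they construct invariant proper metrics when $X$ is $\sigma$-compact. The answer is known to be positive when $X$ is locally connected \cite{Kos}, and when $G$ is separable and $X$ is metrizable \cite{AdN}. Paracompactness also passes from a topological group to its quotient by a locally compact subgroup \cite{Ant}.

Without local compactness of $X$, the same problem is tied to the work of H\'ajek \cite{Haj} and Abels \cite{Abe} on parallelizable actions, and a positive answer is stated as a conjecture in \cite{Ant}. The present paper deals only with locally compact spaces, where the usual definitions of properness agree and where it is hardest for the conclusion to fail.

Let us recall why the answer is positive when $G$ is $\sigma$-compact. The space $X$ is a disjoint union of open $\sigma$-compact pieces. The saturation of one piece meets only countably many others, so the pieces can be regrouped into invariant $\sigma$-compact open sets. To state what this argument gives for any group, write $L(Z)$ for the least infinite cardinal $\kappa$ such that the locally compact space $Z$ is a union of $\kappa$ compact sets. Then (Proposition \ref{decomp})
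\begin{equation}\label{necessary}
X/G \text{ is a topological sum of subspaces } Y_j \text{ with } L(Y_j)\leq L(G).
\end{equation}

\medskip
{\bf The case of groups that are not $\sigma$-compact}
\medskip

For such a group, condition (\ref{necessary}) no longer implies paracompactness. We shall see that the answer to the Question is then always negative.

\begin{theorem}\label{A}
For a locally compact group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is $\sigma$-compact.
\item Every proper action of $G$ on a locally compact paracompact space has a paracompact orbit space.
\end{enumerate}
If $G$ is metrizable, they are also equivalent to:
\begin{enumerate}
\item[3.] Every proper action of $G$ on a locally compact metrizable space preserves a compatible metric.
\end{enumerate}
If $G$ is not $\sigma$-compact, it acts freely and properly on a locally compact paracompact space whose orbit space is the ordinal $\omega_1$.
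\end{theorem}

For example, every uncountable discrete group acts freely and properly on a locally compact metrizable space that has no invariant metric. Since $\omega_1$ is hereditarily normal and countably compact, assuming these properties of the orbit space does not repair the statement.

The same construction shows that, among totally disconnected and locally metrizable spaces, (\ref{necessary}) is the only restriction.

\begin{theorem}\label{B}
Let $G$ be a locally compact group, and let $Y$ be a locally compact, totally disconnected, locally metrizable space. The following are equivalent.
\begin{enumerate}
\item $Y$ is the orbit space of a proper action of $G$ on a locally compact paracompact space.
\item $Y$ is the base of a principal $G$-bundle with paracompact total space.
\item $Y$ is a topological sum of subspaces $Y_j$ with $L(Y_j)\leq L(G)$.
\end{enumerate}
If $G$ is metrizable, the total space in 2 is metrizable.
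\end{theorem}

The orbit space of a proper action on a locally compact metrizable space is always locally metrizable (Lemma \ref{metric}). So for metrizable $G$, Theorem \ref{B} lists all the totally disconnected orbit spaces of such actions.

The idea of the proof is as follows. We cover $Y$ by a well-ordered family of compact open sets $U_\alpha$ and put $Y_\alpha=\bigcup_{\beta<\alpha}U_\beta$. If all the $Y_\alpha$ were closed, $Y$ would be paracompact. In general they are not, because $U_\alpha\cap Y_\alpha$ consists of infinitely many compact pieces that accumulate at new points. We define a $G$-valued cocycle which sends these pieces into different cosets of the subgroup generated so far. In the resulting bundle the lifted pieces escape to infinity along the fibres. Hence $Y_\alpha$ has a lift that is both open and closed, and paracompactness follows by transfinite induction.

Non-trivial cocycles on such spaces are well known: see Wiegand \cite{Wie} for their sheaf cohomology, and Bergfalk and Lambie-Hanson \cite{BLH} for the ordinals. Splitting a continuous chain into its successive differences is a standard device, familiar from Kaplansky's work on projective modules \cite{Kapl}. What is needed here is a cocycle that makes the total space paracompact.

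In the last section we leave the setting of Theorem \ref{B}. Without local metrizability there is a further obstruction, which no enlargement of the group can remove.

\begin{theorem}\label{C}
Let $G$ be a locally compact group that is not $\sigma$-compact. An ordinal, with its order topology, is the orbit space of a proper action of $G$ on a locally compact paracompact space if and only if its cofinality is at most $\omega_1$. In particular $\omega_2$ does not occur for any group.
\end{theorem}

On the other hand, the failure of paracompactness is not confined to disconnected orbit spaces.

\begin{theorem}\label{D}
Every locally compact group $G$ that is not $\sigma$-compact acts freely and properly on a locally compact paracompact space whose orbit space is connected, separable and not paracompact. If $G$ is metrizable, so is the space acted on.
\end{theorem}

{\bf Further developments:} Two matters are not settled here. We do not classify the orbit spaces of positive dimension. We also do not determine which non-metrizable groups satisfy condition 3 of Theorem \ref{A}. Their proper actions on non-empty metrizable spaces cannot be free, so our construction does not apply to them directly.

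\section{Proper actions}

\subsection{Preliminaries}

All spaces and groups are Hausdorff, and all actions are continuous. A space is the \emph{sum} of a family of subspaces if these are open, pairwise disjoint and cover it. The facts of general topology that we use are listed as (P1)--(P6) in the appendix.

\begin{definition}
An action of a locally compact group $G$ on a locally compact space $X$ is \emph{proper} if $\{g\in G: gK\cap K\neq\emptyset\}$ is compact for every compact set $K\subset X$.
\end{definition}

For a proper action, $X/G$ is locally compact and Hausdorff, the projection $p:X\to X/G$ is open, and every compact subset of $X/G$ is the image of a compact subset of $X$ (see \cite{Bou}).

We shall use two elementary remarks on the cardinal $L$. First, every open cover of a locally compact space $Z$ has a subcover of cardinality at most $L(Z)$. Second, for infinite $\kappa$, a subgroup generated by a union of $\kappa$ compact sets is itself a union of $\kappa$ compact sets. In particular a compact neighbourhood of the identity generates an open $\sigma$-compact subgroup of $G$. Decomposing $G$ into its cosets, we see from (P1) that $G\times C$ is paracompact for every compact space $C$.

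\begin{lemma}\label{metric}
Let $G$ act properly on a locally compact metrizable space $X$. Then $X/G$ is locally metrizable. If $X$ has an invariant compatible metric, then $X/G$ is metrizable.
\end{lemma}

\begin{proof}
The image of a compact neighbourhood of $x$ is a neighbourhood of $p(x)$, and it is metrizable by (P5).

If $d$ is an invariant compatible metric, put $\bar d(p(x),p(x'))=\inf_g d(x,gx')$. This is a pseudometric, and it is a metric because orbits are closed. The open $\bar d$-ball of radius $r$ about $p(x)$ is the image of the open $d$-ball of radius $r$ about $x$. As $p$ is continuous and open, $\bar d$ is compatible with the topology of $X/G$.
\end{proof}

\subsection{The decomposition of the orbit space}

\begin{proposition}\label{decomp}
Let $G$ act properly on a locally compact paracompact space $X$. Then $X/G$ is a sum of subspaces $Y_j$ with $L(Y_j)\leq L(G)$. In particular $X/G$ is paracompact if $G$ is $\sigma$-compact.
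\end{proposition}

\begin{proof}
Put $\kappa=L(G)$. By (P1), $X$ is a sum of $\sigma$-compact subspaces $P_i$. Call $i$ and $i'$ adjacent if $GP_i$ meets $P_{i'}$; this relation is symmetric. The set $GP_i$ is a union of $\kappa$ compact sets, each of which meets finitely many $P_{i'}$. So each index has at most $\kappa$ neighbours, and each class of the equivalence relation generated by adjacency has at most $\kappa$ elements.

The union of the $P_i$ over one class is open, invariant, and a union of $\kappa$ compact sets. The images of these unions are the required $Y_j$. The last assertion follows from (P1).
\end{proof}

\subsection{Cocycles and principal bundles}\label{bundles}

A \emph{principal $G$-bundle} over $Y$ is a $G$-space $X$ with an invariant continuous map $p:X\to Y$ which, locally over $Y$, is isomorphic to the projection $G\times U\to U$. Here $G$ acts on the first factor by left translation.

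Let $(U_\alpha)$ be an open cover of $Y$. A \emph{cocycle} is a family of continuous maps $h_{\alpha\beta}:U_\alpha\cap U_\beta\to G$ such that
\begin{equation}\label{cocycle}
h_{\alpha\beta}(y)\,h_{\beta\gamma}(y)=h_{\alpha\gamma}(y),\qquad y\in U_\alpha\cap U_\beta\cap U_\gamma .
\end{equation}
It defines a principal bundle in the usual way. One takes the sum of the spaces $G\times U_\alpha$ and identifies $(g,y)\in G\times U_\alpha$ with $(g\,h_{\alpha\beta}(y),y)\in G\times U_\beta$. The quotient $X$ has continuous local sections $s_\alpha:U_\alpha\to X$ satisfying
\begin{equation}\label{sections}
s_\alpha(y)=h_{\alpha\beta}(y)\,s_\beta(y).
\end{equation}
The map $(g,y)\mapsto g\,s_\alpha(y)$ is a homeomorphism from $G\times U_\alpha$ onto $p^{-1}(U_\alpha)$. We call it the \emph{chart over $U_\alpha$}.

\begin{lemma}\label{proper}
Let $X$ be a principal $G$-bundle over a locally compact space $Y$. Then $X$ is locally compact, the action is free and proper, and $X/G=Y$. If moreover $X$ is paracompact, $G$ is metrizable and $Y$ is locally metrizable, then $X$ is metrizable.
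\end{lemma}

\begin{proof}
Local triviality over a Hausdorff base shows that $X$ is Hausdorff and locally compact, that the action is free, and that $X/G=Y$.

Let $K\subset X$ be compact. Cover $p(K)$ by finitely many compact sets $C_j$, each contained in an open set over which the bundle is trivial. In these trivializations $K\cap p^{-1}(C_j)\subset E_j\times C_j$ with $E_j\subset G$ compact. The closed set $\{g:gK\cap K\neq\emptyset\}$ lies in $\bigcup_jE_jE_j^{-1}$, so it is compact.

Under the last hypotheses $X$ is locally metrizable, and (P2) applies.
\end{proof}

\section{Paracompact bundles over totally disconnected spaces}

Throughout this section, $G$ is a locally compact group for which $\kappa=L(G)$ is uncountable. We regard cardinals as initial ordinals.

\subsection{A chain of open subgroups}

\begin{lemma}\label{groups}
Let $\lambda\leq\kappa$ be an ordinal. There are an increasing family $(G_\alpha)_{\alpha\leq\lambda}$ of open subgroups of $G$ and elements $t_{\alpha,n}\in G_{\alpha+1}$, for $\alpha<\lambda$ and $n\in\NN$, such that:
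\begin{enumerate}
\item $G_\gamma=\bigcup_{\alpha<\gamma}G_\alpha$ for every limit ordinal $\gamma\leq\lambda$;
\item $L(G_\alpha)\leq\max(|\alpha|,\aleph_0)$;
\item for each $\alpha<\lambda$, the cosets $G_\alpha t_{\alpha,n}^{-1}$, $n\in\NN$, are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0$ be an open $\sigma$-compact subgroup, and take unions at limit ordinals. Suppose that $G_\alpha$ has been defined and $\alpha<\lambda$. Then $L(G_\alpha)<\kappa$, so $G_\alpha$ has infinite index in $G$. Choose elements $t_{\alpha,n}$ satisfying 3, and let $G_{\alpha+1}$ be the subgroup generated by these elements and $G_\alpha$. Both kinds of steps preserve the bound 2.
\end{proof}

\subsection{The cocycle}

Let $Y$ be a locally compact space covered by compact open sets $(U_\alpha)_{\alpha<\lambda}$, where $\lambda\leq\kappa$. For $\alpha\leq\lambda$ put
$$Y_\alpha=\bigcup_{\beta<\alpha}U_\beta .$$

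\begin{definition}
The cover is \emph{admissible} if $U_\alpha\cap Y_\alpha$ is $\sigma$-compact for every $\alpha<\lambda$.
\end{definition}

Assume that the cover is admissible. Then $U_\alpha\cap Y_\alpha$ is the union of countably many of the compact open sets $U_\alpha\cap U_\beta$, $\beta<\alpha$. Enumerating them and removing from each one its predecessors, we obtain a partition
\begin{equation}\label{partition}
U_\alpha\cap Y_\alpha=\bigsqcup_{n\in N_\alpha}K_{\alpha,n},\qquad K_{\alpha,n}\subset U_{b(\alpha,n)},\quad b(\alpha,n)<\alpha,
\end{equation}
where $N_\alpha\subset\NN$ and the sets $K_{\alpha,n}$ are compact and open.

Fix subgroups $G_\alpha$ and elements $t_{\alpha,n}$ as in Lemma \ref{groups}.

\begin{lemma}\label{h}
There is a locally constant cocycle $(h_{\alpha\beta})$ for this cover such that:
\begin{enumerate}
\item $h_{\beta\gamma}$ takes its values in $G_\alpha$ whenever $\beta,\gamma<\alpha\leq\lambda$;
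\item $h_{\alpha\,b(\alpha,n)}=t_{\alpha,n}$ on $K_{\alpha,n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on the larger of the two indices. Suppose that the maps $h_{\beta\gamma}$ are defined for $\beta,\gamma<\alpha$, satisfy (\ref{cocycle}) and take values in $G_\alpha$. Let $\beta<\alpha$ and $y\in U_\alpha\cap U_\beta$. Then $y$ lies in exactly one set $K_{\alpha,n}$, and we put
$$h_{\alpha\beta}(y)=t_{\alpha,n}\,h_{b(\alpha,n)\,\beta}(y),\qquad h_{\beta\alpha}(y)=h_{\alpha\beta}(y)^{-1}.$$
We also put $h_{\alpha\alpha}=1$. These maps are locally constant, because the $K_{\alpha,n}$ are open. They take values in $G_{\alpha+1}$ and satisfy 2.

For $\beta,\gamma<\alpha$ and $y\in K_{\alpha,n}\cap U_\beta\cap U_\gamma$ we have
$$h_{\alpha\beta}(y)h_{\beta\gamma}(y)=t_{\alpha,n}\,h_{b(\alpha,n)\,\gamma}(y)=h_{\alpha\gamma}(y).$$
The other instances of (\ref{cocycle}) involving $\alpha$ are either trivial or rearrangements of this one.
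\end{proof}

\subsection{The total space}

Let $p:X\to Y$ be the principal bundle defined by this cocycle. For $\alpha\leq\lambda$ put
\begin{equation}\label{Xalpha}
X_\alpha=\bigcup_{\beta<\alpha}G_\alpha\,s_\beta(U_\beta)\ \subset\ p^{-1}(Y_\alpha).
\end{equation}
These sets are open, since $G_\alpha$ is open, and they increase with $\alpha$. By part 1 of Lemma \ref{groups}, we have $X_\gamma=\bigcup_{\alpha<\gamma}X_\alpha$ for every limit ordinal $\gamma\leq\lambda$.

\begin{lemma}\label{translates}
For $\beta<\alpha$, the set $X_\alpha\cap p^{-1}(U_\beta)$ corresponds to $G_\alpha\times U_\beta$ in the chart over $U_\beta$. Consequently $p^{-1}(Y_\alpha)$ is the sum of the translates $gX_\alpha$, indexed by $gG_\alpha\in G/G_\alpha$.
\end{lemma}

\begin{proof}
Let $y\in U_\beta\cap U_\gamma$ with $\beta,\gamma<\alpha$. By (\ref{sections}) and Lemma \ref{h}, $G_\alpha s_\gamma(y)=G_\alpha s_\beta(y)$. So the fibre of $X_\alpha$ over $y$ is $G_\alpha s_\beta(y)$. Both assertions follow.
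\end{proof}

The next lemma is the reason for our choice of cocycle.

\begin{lemma}\label{closed}
For every $\alpha<\lambda$, the set $X_\alpha$ is closed in $p^{-1}(Y_{\alpha+1})$, and hence in $X_{\alpha+1}$.
\end{lemma}

\begin{proof}
It suffices to check this in the charts over $U_\beta$, $\beta\leq\alpha$. For $\beta<\alpha$ it follows from Lemma \ref{translates}, since an open subgroup is closed.

Consider the chart over $U_\alpha$. There is no point of $X_\alpha$ over $U_\alpha\setminus Y_\alpha$. If $y\in K_{\alpha,n}$, then
$$g\,s_\alpha(y)=g\,t_{\alpha,n}\,s_{b(\alpha,n)}(y).$$
By Lemma \ref{translates}, this point belongs to $X_\alpha$ if and only if $g\,t_{\alpha,n}\in G_\alpha$. Thus $X_\alpha\cap p^{-1}(U_\alpha)$ corresponds to
\begin{equation}\label{escape}
\bigcup_{n\in N_\alpha}\bigl(G_\alpha t_{\alpha,n}^{-1}\bigr)\times K_{\alpha,n}\ \subset\ G\times U_\alpha .
\end{equation}
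The space $G\times U_\alpha$ is the sum of the sets $Q\times U_\alpha$, where $Q$ runs over the right cosets of $G_\alpha$. The cosets appearing in (\ref{escape}) are distinct. So the intersection of (\ref{escape}) with $Q\times U_\alpha$ is either empty or equal to $Q\times K_{\alpha,n}$ for a single $n$. It is closed in both cases, because $K_{\alpha,n}$ is compact.
\end{proof}

\begin{proposition}\label{main}
The space $X$ is paracompact.
\end{proposition}

\begin{proof}
By Lemma \ref{translates} and (P2), $X_\alpha$ is paracompact if and only if $p^{-1}(Y_\alpha)$ is. We prove that these spaces are paracompact by induction on $\alpha\leq\lambda$. For $\alpha=0$ they are empty.

Suppose that $p^{-1}(Y_\alpha)$ is paracompact, with $\alpha<\lambda$. Since $U_\alpha$ is open and closed in $Y$, the space $p^{-1}(Y_{\alpha+1})$ is the sum of
$$p^{-1}(U_\alpha)\cong G\times U_\alpha\qquad\text{and}\qquad p^{-1}(Y_\alpha\setminus U_\alpha).$$
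The first is paracompact, and the second is closed in $p^{-1}(Y_\alpha)$. Hence $p^{-1}(Y_{\alpha+1})$ is paracompact.

Let $\gamma\leq\lambda$ be a limit ordinal, and suppose that $X_\alpha$ is paracompact for all $\alpha<\gamma$. By Lemma \ref{closed}, the family $(X_\alpha)_{\alpha\leq\gamma}$ satisfies the hypotheses of Lemma \ref{chain}. Hence $X_\gamma$ is paracompact.

For $\alpha=\lambda$ we have $p^{-1}(Y_\lambda)=X$, which ends the proof.
\end{proof}

\section{Orbit spaces and invariant metrics}

\subsection{Realization of totally disconnected spaces}

\begin{proposition}\label{realize}
Let $G$ be a locally compact group, and let $Y$ be a locally compact totally disconnected space with $L(Y)\leq L(G)$. Assume that $Y$ is locally metrizable, or that $L(Y)\leq\aleph_1$. Then $Y$ is the base of a principal $G$-bundle with paracompact total space.
\end{proposition}

\begin{proof}
If $G$ is $\sigma$-compact then so is $Y$, and we take $G\times Y$.

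Otherwise put $\lambda=L(Y)$. By (P6), $Y$ has a cover $(U_\alpha)_{\alpha<\lambda}$ by compact open sets, with repetitions allowed. If $Y$ is locally metrizable, then $U_\alpha$ is compact and metrizable, so all its open subsets are $\sigma$-compact. If $\lambda\leq\omega_1$, then every $\alpha<\lambda$ is countable, so $U_\alpha\cap Y_\alpha$ is a countable union of compact sets. In both cases the cover is admissible, and Proposition \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication $1\Rightarrow3$ is Proposition \ref{decomp}. For $3\Rightarrow2$, apply Proposition \ref{realize} to each $Y_j$ and take the sum of the bundles. The implication $2\Rightarrow1$ and the last assertion follow from Lemma \ref{proper}.
\end{proof}

\subsection{The characterization of $\sigma$-compact groups}

\begin{proof}[Proof of Theorem \ref{A}]
The implication $1\Rightarrow2$ is Proposition \ref{decomp}. The implication $2\Rightarrow3$ follows from Koszul's theorem \cite{Kos}: a proper action on a locally compact metrizable space with paracompact orbit space preserves a compatible metric.

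Suppose now that $G$ is not $\sigma$-compact. The space $\omega_1$ is locally compact, totally disconnected and locally metrizable, and $L(\omega_1)=\aleph_1\leq L(G)$. By Proposition \ref{realize} and Lemma \ref{proper}, $G$ acts freely and properly on a locally compact paracompact space $X$ with $X/G=\omega_1$. By (P4), condition 2 fails.

If $G$ is metrizable, then so is $X$, by Lemma \ref{proper}. An invariant compatible metric on $X$ would make $\omega_1$ metrizable by Lemma \ref{metric}, and hence paracompact. So condition 3 fails too.
\end{proof}

\begin{remark}
These actions have no cut-off function. That is, there is no continuous function $c:X\to[0,\infty)$ which is positive somewhere on each orbit and whose support meets $p^{-1}(C)$ in a compact set for every compact $C\subset X/G$. Indeed, $p$ would restrict to a proper, hence closed, surjection from the support of $c$ onto $X/G$. Then $X/G$ would be paracompact by (P2) and (P3).
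\end{remark}

\section{Other orbit spaces}

\subsection{An obstruction, and the case of ordinals}

Let $G$ act properly on a locally compact paracompact space $X$. Fix a decomposition of $X$ as a sum of $\sigma$-compact subspaces, which we call the \emph{pieces}.

\begin{definition}
A \emph{block} is a union $Z$ of pieces such that, for every $g\in G$, either $gZ=Z$ or $gZ\cap Z=\emptyset$.
\end{definition}

A block is open and closed. The union $Z$ of an increasing family of blocks $Z_\xi$ is again a block. Indeed, if $gZ$ meets $Z$, then $gZ_\xi$ meets $Z_\xi$ for all large $\xi$, and so $gZ=Z$.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item Every $\sigma$-compact subset of $X$ is contained in a $\sigma$-compact block.
\item If $Z$ is a block and $C\subset X/G$ is compact, then $C\cap p(Z)$ is paracompact.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that the given set is not empty. Let $Z_0$ be the union of the pieces that meet it; there are countably many of them. Given a $\sigma$-compact set $Z_n$, put
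$$T_n=\{g\in G: gZ_n\cap Z_n\neq\emptyset\}.$$
This set is symmetric and contains the identity. It is $\sigma$-compact by properness. Let $Z_{n+1}$ be the union of the countably many pieces that meet $T_nZ_n$, and put $Z=\bigcup_nZ_n$. If $gZ$ meets $Z$, then $g$ and $g^{-1}$ belong to $T_n$ for all large $n$. Hence $gZ=Z$.

2. Choose a compact set $K\subset X$ with $p(K)=C$, and put $K'=K\cap GZ$. The distinct translates of $Z$ are disjoint, open and closed. So $K'$ is a sum of compact spaces, and it is paracompact. The map $p:K\to C$ is closed, and $K'$ is the full preimage of $C\cap p(Z)$ under this map. Therefore $p:K'\to C\cap p(Z)$ is a closed surjection, and (P3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
An ordinal of cofinality at most $\omega_1$ is a union of at most $\aleph_1$ compact initial segments. It is an orbit space by Proposition \ref{realize} and Lemma \ref{proper}.

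Conversely, let $G$ be any locally compact group, and suppose that $X/G$ is an ordinal $\theta$ of cofinality greater than $\omega_1$. Every $\sigma$-compact subset of $\theta$ is then bounded. We choose ordinals $\beta_\xi<\theta$ and $\sigma$-compact blocks $Z_\xi$ by recursion on $\xi<\omega_1$. The set $\bigcup_{\eta<\xi}Z_\eta$ is $\sigma$-compact, so we can take $\beta_\xi$ greater than every element of its image. By Lemma \ref{blocks}, there is a $\sigma$-compact block $Z_\xi$ containing both $\bigcup_{\eta<\xi}Z_\eta$ and a compact set whose image is $[0,\beta_\xi]$. Thus
$$[0,\beta_\xi]\subset p(Z_\xi)\subset[0,\beta_{\xi+1}).$$

The ordinals $\beta_\xi$ increase strictly. Their supremum $\delta$ has cofinality $\omega_1$, and $\delta<\theta$. The set $Z=\bigcup_\xi Z_\xi$ is a block with $p(Z)=[0,\delta)$. Applying Lemma \ref{blocks} to the compact set $C=[0,\delta]$, we find that $[0,\delta)$ is paracompact. This contradicts (P4).
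\end{proof}

\subsection{A connected orbit space}

We make the construction of Section 3 compatible with a homeomorphism that has a dense orbit, and then pass to the mapping torus. The base is a space of the kind studied by Mr\'owka \cite{Mro}.

\begin{proof}[Proof of Theorem \ref{D}]
\emph{The base.} Let $D=\{2^n:n\in\NN\}$. Choose infinite subsets $A_\alpha\subset D$, $\alpha<\omega_1$, with pairwise finite intersections. For instance, identify $D$ with $\mathbb{Q}$ and take sequences converging to distinct irrational numbers. Enumerate $A_\alpha$ without repetition as $\{a_{\alpha,n}:n\in\NN\}$. For $k\neq0$ the set $D\cap(D+k)$ is finite. Hence all the sets $A_\alpha+k$, for $(\alpha,k)\in\omega_1\times\ZZ$, have pairwise finite intersections.

Let $\Psi=\ZZ\sqcup(\omega_1\times\ZZ)$. The points of $\ZZ$ are isolated, and the basic neighbourhoods of $(\alpha,k)$ are obtained by removing finitely many integers from
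$$V_{\alpha,k}=\{(\alpha,k)\}\cup(A_\alpha+k).$$
The space $\Psi$ is Hausdorff, locally compact and locally metrizable. The subset $\ZZ$ is dense, and $\omega_1\times\ZZ$ is closed and discrete. The formulas $S(m)=m+1$ and $S(\alpha,k)=(\alpha,k+1)$ define a homeomorphism $S$ of $\Psi$.

\emph{The bundle.} Take $G_\alpha$ and $t_{\alpha,n}$ from Lemma \ref{groups}, with $\lambda=\omega_1$. Cover $\Psi$ by $\ZZ$ and the sets $V_{\alpha,k}$. Any two distinct members of this cover intersect inside the discrete set $\ZZ$. So there is a principal $G$-bundle $p:X\to\Psi$ with sections $s$ over $\ZZ$ and $s_{\alpha,k}$ over $V_{\alpha,k}$, related by
$$s_{\alpha,k}(a_{\alpha,n}+k)=t_{\alpha,n}\,s(a_{\alpha,n}+k).$$
The element $t_{\alpha,n}$ does not depend on $k$. Therefore $S$ lifts to a $G$-equivariant homeomorphism $\widetilde S$ of $X$, determined by $\widetilde S\circ s=s\circ S$ and $\widetilde S\circ s_{\alpha,k}=s_{\alpha,k+1}\circ S$.

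For $\alpha\leq\omega_1$ put
$$X_\alpha=G_\alpha\,s(\ZZ)\ \cup\bigcup_{\beta<\alpha,\ k\in\ZZ}G_\alpha\,s_{\beta,k}(V_{\beta,k}).$$
These open sets increase, the family is continuous at limit ordinals, and $X_\alpha$ is $\sigma$-compact for $\alpha<\omega_1$. In the chart over $\ZZ$, or over $V_{\beta,k}$ with $\beta<\alpha$, the set $X_\alpha$ is the product of $G_\alpha$ with the base. For $\alpha<\omega_1$, in the chart over $V_{\alpha,k}$ it is
$$\bigcup_{n\in\NN}\bigl(G_\alpha t_{\alpha,n}^{-1}\bigr)\times\{a_{\alpha,n}+k\},$$
which is closed because the cosets are distinct. Thus $X_\alpha$ is closed in $X_{\alpha+1}$. By Lemma \ref{chain}, $X_{\omega_1}$ is paracompact. The space $X$ is a sum of translates of $X_{\omega_1}$, so it is paracompact too.

\emph{The mapping torus.} Let $\ZZ$ act on $X\times\RR$ by $(x,r)\mapsto(\widetilde Sx,r-1)$, and on $\Psi\times\RR$ by $(y,r)\mapsto(Sy,r-1)$. Both actions are proper. Denote the orbit spaces by $X'$ and $Y'$. The space $X\times\RR$ is paracompact by (P1), so $X'$ is locally compact and paracompact by Proposition \ref{decomp}.

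If $I$ is an open interval of length less than $1$, then $\Psi\times I$ embeds as an open subset of $Y'$, and its preimage in $X'$ is $X\times I$. Hence $X'\to Y'$ is a principal $G$-bundle over a locally metrizable space. By Lemma \ref{proper}, the action of $G$ on $X'$ is free and proper, and $X'$ is metrizable if $G$ is.

The image of $\{0\}\times\RR$ in $Y'$ equals the image of $\ZZ\times\RR$, so it is dense. Therefore $Y'$ is connected and separable. If $Y'$ were paracompact, it would be $\sigma$-compact by (P1) and connectedness. This is impossible, because the image of $(\omega_1\times\ZZ)\times\{0\}$ is an uncountable closed discrete subset of $Y'$.
\end{proof}

\appendix
\section{Paracompact spaces}

We have used the following standard facts about Hausdorff spaces. They can all be found in \cite{Eng}.

\begin{itemize}
\item[(P1)] A locally compact space is paracompact if and only if it is a sum of $\sigma$-compact subspaces.
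\item[(P2)] Closed subspaces and sums of paracompact spaces are paracompact. A space is metrizable if and only if it is paracompact and locally metrizable.
\item[(P3)] The image of a paracompact space under a closed continuous surjection is paracompact.
\item[(P4)] A countably compact paracompact space is compact. In particular an ordinal of uncountable cofinality, being countably compact and not compact, is not paracompact.
\item[(P5)] A continuous image of a compact metrizable space is metrizable.
\item[(P6)] A locally compact totally disconnected space has a basis of compact open sets.
\end{itemize}

\begin{lemma}\label{chain}
Let $\gamma$ be a limit ordinal, and let $(Z_\alpha)_{\alpha\leq\gamma}$ be an increasing family of open subsets of a space, with $Z_\delta=\bigcup_{\alpha<\delta}Z_\alpha$ for every limit ordinal $\delta\leq\gamma$. Suppose that for every $\alpha<\gamma$ the set $Z_\alpha$ is paracompact and closed in $Z_{\alpha+1}$. Then $Z_\gamma$ is paracompact.
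\end{lemma}

\begin{proof}
For $z\in Z_\gamma$, the least $\alpha$ with $z\in Z_\alpha$ is zero or a successor. Hence $Z_0$ and the sets $Z_{\alpha+1}\setminus Z_\alpha$, $\alpha<\gamma$, form a partition of $Z_\gamma$. Each difference is open, because $Z_\alpha$ is closed in the open set $Z_{\alpha+1}$. It is also closed in $Z_{\alpha+1}$, and therefore paracompact. So $Z_\gamma$ is a sum of paracompact spaces.
\end{proof}

\end{document}
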